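\documentclass[12pt]{article}

\usepackage{amsmath, amssymb, amsthm, enumerate}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=2.5cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\til}{\operatorname{til}}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\pico}{\pi_{\mathrm{co}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newenvironment{claimproof}{\begin{proof}[Proof of claim]\renewcommand{\qedsymbol}{\ensuremath{\blacksquare}}}{\end{proof}}
\newcommand{\case}[2]{\par\medskip\noindent\textbf{Case #1: #2.}}

\begin{document}

\title{Codegree thresholds for tiling and covering\\ with the Fano plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The codegree tiling threshold of a $k$-uniform hypergraph $F$ is the infimum of those $d$ for which minimum codegree $dn$ forces a large $n$-vertex $k$-uniform hypergraph to split into vertex-disjoint copies of $F$, provided that $|V(F)|$ divides $n$. For $k\geq 3$ it has been found for few hypergraphs that are not $k$-partite.

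We prove that the tiling threshold of the Fano plane is $4/7$, which gives the asymptotic answer to a question of DeBiasio and Jiang. We also show that codegree $(1/2+o(1))n$ puts every vertex in a Fano plane, which determines a threshold left open by Falgas-Ravry and Zhao. The same method bounds the tiling threshold of the projective geometry $PG_m(q)$ by $m/(m+1)$, and this is sharp when $q$ is odd and $m\in\{2,3\}$.
\end{abstract}

\section{Introduction}

A $k$-graph is a hypergraph all of whose edges have $k$ vertices; we always take $k\geq3$. It is \emph{linear} if no two edges share more than one vertex. The minimum codegree $\delta_{k-1}(H)$ of a $k$-graph $H$ is the least number of edges through a set of $k-1$ vertices. An \emph{$F$-factor} in $H$ is a family of vertex-disjoint copies of $F$ that covers $V(H)$. For graphs, the minimum degree that forces an $F$-factor was found by Hajnal and Szemer\'edi \cite{HS} when $F$ is complete, and by K\"uhn and Osthus \cite{KO}, up to an additive constant, for every $F$.

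Three thresholds are attached to a $k$-graph $F$. Each is the infimum of those $d$ for which every sufficiently large $n$-vertex $k$-graph $H$ with $\delta_{k-1}(H)\geq dn$ has a certain property. For the \emph{codegree Tur\'an density} $\pico(F)$, the property is that $H$ contains $F$. For the \emph{covering threshold} $\cov(F)$, it is that every vertex of $H$ lies in a copy of $F$. For the \emph{tiling threshold} $\til(F)$, it is that $H$ has an $F$-factor if $|V(F)|$ divides $n$. These satisfy
\[
\pico(F)\leq\cov(F)\leq\til(F).
\]

R\"odl, Ruci\'nski and Szemer\'edi \cite{RRS} determined the tiling threshold of a single edge, and Mycroft \cite{Myc} did so for a large class of $k$-partite $k$-graphs. Much less is known for other $F$. The known cases include the $3$-graphs $K_4^{(3)-}$, by Lo and Markstr\"om \cite{LM1}; $K_4^{(3)}$, by Lo and Markstr\"om \cite{LM2} and Keevash and Mycroft \cite{KM}; and the generalised triangle, by Bowtell, Kathapurkar, Morrison and Mycroft \cite{BKMM}. Han, Lo and Sanhueza-Matamala \cite{HLS} treated certain tight cycles. Our results concern the following hypergraphs.

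\begin{definition}
For a prime power $q$ and $m\geq2$, the \emph{projective geometry} $PG_m(q)$ is the linear $(q+1)$-graph formed by the points and lines of the $m$-dimensional projective space over $\mathbb F_q$. The \emph{Fano plane} is $PG_2(2)$.
\end{definition}

Mubayi \cite{Mub} proved that $\pico(PG_2(2))=\frac12$, and exact versions were given by Keevash \cite{Kee} and by DeBiasio and Jiang \cite{DJ}. The latter authors then asked for the codegree threshold for tiling with the Fano plane. Our main result answers this up to an error of $o(n)$.

\begin{theorem}\label{thm:fano}
The Fano plane satisfies $\til(PG_2(2))=\frac47$.
\end{theorem}

The lower bound comes from a $3$-graph of minimum codegree $4n/7-1$. We do not decide whether this value is exactly extremal.

A factor covers every vertex, so Theorem \ref{thm:fano} requires a good bound on the covering threshold. Falgas-Ravry and Zhao \cite{FZ} showed that $\frac12\leq\cov(PG_2(2))\leq\frac23$ and left the value open. We prove that their lower bound is the truth.

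\begin{theorem}\label{thm:cover}
Every finite projective plane $F$ satisfies $\cov(F)\leq\frac12$. Equality holds for $F=PG_2(q)$ whenever $q$ is not a power of $4$, and in particular for the Fano plane.
\end{theorem}

Keevash and Zhao \cite{KZ} proved that $\pico(PG_m(q))\leq1-\frac1m$, in analogy with Tur\'an's theorem for $K_{m+1}$. Further cases of equality were found by Zhang and Ge \cite{ZG} and by Fang and Chen \cite{FC}. Our last result is the corresponding analogue of the Hajnal--Szemer\'edi theorem. It uses only the following structure, which also underlies the argument in \cite{KZ}.

\begin{definition}
A \emph{flag} of a $k$-graph $F$ is a partition $Q_0,\ldots,Q_m$ of $V(F)$, with $m\geq1$, such that every edge has $k-1$ vertices in some $Q_i$ and its other vertex in some $Q_j$ with $j>i$.
\end{definition}

If $\Pi_0\supset\Pi_1\supset\cdots\supset\Pi_{m+1}=\emptyset$ is a maximal chain of subspaces of $PG_m(q)$, then the sets $Q_j=\Pi_j\setminus\Pi_{j+1}$ form a flag, and $|Q_j|=q^{m-j}$.

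\begin{theorem}\label{thm:flag}
Let $F$ be a linear $k$-graph that has a flag with $|Q_0|\geq\cdots\geq|Q_m|$. Then $\til(F)\leq\frac{m}{m+1}$. In particular this holds for $F=PG_m(q)$. If $q$ is odd, then
\[
\til(PG_2(q))=\tfrac23\qquad\text{and}\qquad\til(PG_3(q))=\tfrac34.
\]
\end{theorem}

All three proofs start from the idea behind a criterion of Sarkies \cite{Sar} for $\pico(F)=0$, which in turn builds on work of Ding, Lamaison, Liu, Wang and Yang \cite{DLLWY}. Ramsey's theorem gives a homogeneous set, whose tuples all behave alike. Links that are found one at a time, by averaging over the codegree condition, can then be placed on the same vertices. In effect a homogeneous set is a single vertex that may be used several times in one edge. See \cite{DHJLL,LZ} for later work on vanishing densities.

We use several homogeneous sets at once, and keep track of the size and position of their joint neighbourhoods. For linear $F$ this reduces covering and tiling to short arguments about intersections of sets. Rather than nest many applications of Ramsey's theorem, we pass to a limit and work with ultrafilters, as in the ultrafilter proof of that theorem.

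Two tools are recorded below. Section 2 develops the method and derives a sufficient condition for covering and tiling (Theorem \ref{thm:criterion}). Section 3 applies it to prove Theorems \ref{thm:cover} and \ref{thm:fano}, and Section 4 to prove Theorem \ref{thm:flag}.

\subsection{Notation and Two Useful Results}

A \emph{homomorphism} $\psi:F\to H$ is a map of vertices that takes edges to edges. Its \emph{vector} is $(|\psi^{-1}(x)|)_{x\in V(H)}$, and $\mathbf 1$ denotes the all-ones vector. We use the codegree case of a theorem of Lang \cite[Theorem 1.1]{Lang}.

\begin{lemma}[Lang]\label{lem:lang}
Let $F$ be a $k$-graph on $f$ vertices and let $d\in[0,1]$. Suppose that for every $\eps>0$ and all sufficiently large $n$ divisible by $f$, every $n$-vertex $k$-graph $H$ with $\delta_{k-1}(H)\geq(d+\eps)n$ has the following properties:
\begin{enumerate}[(i)]
\item for each $x\in V(H)$, some homomorphism $\psi:F\to H$ has $|\psi^{-1}(x)|=1$;
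\item $\mathbf 1$ is a nonnegative real combination of vectors of homomorphisms $F\to H$; and
\item $\mathbf 1$ is an integer combination of vectors of homomorphisms $F\to H$.
\end{enumerate}
Then $\til(F)\leq d$.
\end{lemma}

Let $0<2\eps<g<1$ and $r\in\mathbb N$. A \emph{marked sequence} consists of $k$-graphs $H_n$ on $n$ vertices, for infinitely many $n$, with
\begin{equation}\label{eq:deg}
\delta_{k-1}(H_n)\geq(1-g+2\eps)n,
\end{equation}
each equipped with a \emph{root} $x_n\in V(H_n)$ and a map $\sigma_n:V(H_n)\to[r]$. For $\chi:V(F)\to[r]$, let $\rho_n(F,\chi)$ be the probability that a uniformly random map $\psi:V(F)\to V(H_n)$ is a homomorphism with $\sigma_n\circ\psi=\chi$. For $o\in V(F)$ and $\chi:V(F)\setminus\{o\}\to[r]$, define $\rho_n^o(F,\chi)$ in the same way, except that $\psi(o)=x_n$ is fixed and only the other vertices are constrained by $\chi$.

The next lemma is standard. It combines the limit construction of Lov\'asz and Szegedy \cite{LS} with the fact that weak regularity suffices for counting linear hypergraphs \cite{KNRS}.

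\begin{lemma}\label{lem:limit}
Every marked sequence has a subsequence for which there exist a probability space $(\Omega,\mu)$, a measurable map $\sigma:\Omega\to[r]$ and symmetric measurable functions $W:\Omega^k\to[0,1]$ and $L:\Omega^{k-1}\to[0,1]$ with the following properties.
\begin{enumerate}[(i)]
\item $|\sigma_n^{-1}(i)|/n\to\mu(\sigma^{-1}(i))$ for each $i\in[r]$.
\item The integral of $W$, or of $L$, over its last variable is at least $1-g+2\eps$ almost everywhere.
\item For every linear $k$-graph $F$ and every $\chi$,
\begin{equation}\label{eq:count}
\rho_n(F,\chi)\to\int\prod_{e\in E(F)}W(y_e)\prod_{i\in V(F)}1_{\sigma(y_i)=\chi(i)}\,dy,
\end{equation}
where $y_e=(y_i)_{i\in e}$. The same holds for $\rho_n^o(F,\chi)$ once we omit the variable $y_o$ and replace $W(y_e)$ by $L(y_{e\setminus\{o\}})$ for each edge $e$ containing $o$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $w_n$ be the indicator function of the edges of $H_n$ on $V(H_n)^k$, and let $\ell_n=w_n(x_n,\cdot)$. The cut norm of a function is the largest absolute value of its mean against a product of $[0,1]$-valued functions of single variables. The weak regularity lemma of Frieze and Kannan \cite{FK} gives successive refinements $\mathcal P_{n,1},\mathcal P_{n,2},\ldots$ of the partition defined by $\sigma_n$, such that averaging over products of parts of $\mathcal P_{n,j}$ changes $w_n$ and $\ell_n$ by at most $1/j$ in cut norm. The number of parts of $\mathcal P_{n,j}$ is bounded independently of $n$. Allowing empty parts, we may therefore index them by $[r]\times[m_1]\times\cdots\times[m_j]$, compatibly with refinement.

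Pass to a subsequence along which the relative size of every part converges, as do the averages of $w_n$ and $\ell_n$ over every product of parts (taken to be $0$ on empty products). The sizes define a measure $\mu$ on $\Omega=[r]\times\prod_j[m_j]$, and we let $\sigma$ be the first coordinate. This gives (i). The averages define bounded martingales $W_j$ and $L_j$, which converge in $L^1$ to functions $W$ and $L$. By \eqref{eq:deg}, the inequalities in (ii) hold on average over each product of cylinder sets, and hence almost everywhere.

For (iii), write $\rho_n$ or $\rho_n^o$ as the mean of a product. Since $F$ is linear, any two factors share at most one variable. So replacing a factor $w_n$ or $\ell_n$ by its average over $\mathcal P_{n,j}$ changes the mean by at most $1/j$. Replace all these factors in turn, let $n\to\infty$, and then let $j\to\infty$.
\end{proof}

We call any system $(\Omega,\mu,\sigma,W,L,\eps)$ obtained in this way a \emph{$g$-limit}. Subsets of $\Omega$ are always measurable, and null sets are ignored.

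\section{A Sufficient Condition for Covering and Tiling}

\subsection{Types and Models}

Fix a $g$-limit. The following objects take the place of the homogeneous sets in \cite{DLLWY,Sar}.

\begin{definition}
A \emph{type} is an ultrafilter on the Boolean algebra of subsets of $\Omega$ modulo null sets. If the set $X$ belongs to the type $u$, we say that $u$ \emph{lies in} $X$ and write $u\in X$.
\end{definition}

Types behave like points of $\Omega$. A type lies in exactly one part of any finite partition, and it lies in $X\cap Y$ if and only if it lies in both $X$ and $Y$. Some type lies in $X$ if and only if $\mu(X)>0$. For $h\in L^\infty(\Omega)$, let $h(u)$ be the limit of $h$ along $u$. The map $h\mapsto h(u)$ is linear, multiplicative and monotone, and it fixes constants.

A type can also be substituted for the first variable of a function $U\in L^\infty(\Omega^j)$. Given $h\in L^1(\Omega^{j-1})$, evaluate the bounded function $y_1\mapsto\int U(y_1,y)h(y)\,dy$ at $u$. The result is a bounded linear functional of $h$. It therefore equals $\int U(u,y)h(y)\,dy$ for a unique function $U(u,\cdot)\in L^\infty(\Omega^{j-1})$. Repeating this defines $U(u_1,\ldots,u_i,\cdot)$. The types $u_1,\ldots,u_i$ need not be distinct, and their order may matter even if $U$ is symmetric.

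We define \emph{neighbourhoods} by
\begin{align*}
N(u_1,\ldots,u_{k-1})&=\{z\in\Omega: W(u_1,\ldots,u_{k-1},z)\geq\eps\},\\
N^\circ(u_1,\ldots,u_{k-2})&=\{z\in\Omega: L(u_1,\ldots,u_{k-2},z)\geq\eps\},
\end{align*}
and we put $A(u)=N(u,\ldots,u)$. Testing against nonnegative $h$ shows that substitution preserves the bounds $0\leq W,L\leq1$ and the inequalities of Lemma \ref{lem:limit}(ii). Consequently
\begin{equation}\label{eq:nbhd}
\text{the complement of every neighbourhood has measure at most } g-\eps.
\end{equation}
In particular, any $j\leq1/g$ neighbourhoods have a type in common.

\begin{definition}
A \emph{model} of a $k$-graph $F$ is an ordering of $V(F)$, together with a type $u_i$ for each vertex $i$, such that $u_{i_k}\in N(u_{i_1},\ldots,u_{i_{k-1}})$ for every edge $i_1<\cdots<i_k$.

A \emph{model rooted at $o$} orders and assigns types to $V(F)\setminus\{o\}$ only. Edges avoiding $o$ must satisfy the same condition. An edge consisting of $o$ and $i_1<\cdots<i_{k-1}$ must satisfy $u_{i_{k-1}}\in N^\circ(u_{i_1},\ldots,u_{i_{k-2}})$.
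\end{definition}

For example, call $(u_0,\ldots,u_t)$ a \emph{chain} if $u_j\in A(u_i)$ whenever $i<j$. If $F$ has a flag $Q_0,\ldots,Q_m$, then a chain $(u_0,\ldots,u_m)$ gives a model of $F$: list the parts in order and give type $u_j$ to all of $Q_j$.

\begin{lemma}\label{lem:embed}
Let $F$ be linear. Given a model of $F$, define $\chi(i)$ by $u_i\in\sigma^{-1}(\chi(i))$. Then $\lim\rho_n(F,\chi)>0$. Likewise, $\lim\rho_n^o(F,\chi)>0$ for a model rooted at $o$.
\end{lemma}

\begin{proof}
Let $U_1,\ldots,U_s$ be bounded functions of $y_1$ and of further, pairwise disjoint, sets of variables. Let $U_0$ be a bounded function not involving $y_1$. We first check that
\begin{equation}\label{eq:mult}
(U_0U_1\cdots U_s)(u,\cdot)=U_0\cdot U_1(u,\cdot)\cdots U_s(u,\cdot).
\end{equation}
The factor $U_0$ can be absorbed into the test function, so assume that $U_0=1$. Consider a test function $h=h_0h_1\cdots h_s$, where $h_j$ depends on the variables of $U_j$ other than $y_1$ for $j\geq1$, and $h_0$ depends on the remaining variables. For fixed $y_1$,
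\[
\int U_1\cdots U_s\,h=\Bigl(\int h_0\Bigr)\prod_{j=1}^s\int U_jh_j.
\]
Evaluation at $u$ is multiplicative, so the two sides of \eqref{eq:mult} have the same integral against $h$. Such functions $h$ span a dense subspace of $L^1$, and \eqref{eq:mult} follows.

Now substitute the types of the model, in order, into the integrand of \eqref{eq:count}. Any two factors share at most one variable, and this remains so after each substitution. Hence \eqref{eq:mult} applies at every step. At the end each indicator has become $1$, and the factor of each edge has become $W(u_{i_1},\ldots,u_{i_k})\geq\eps$. So the integrand is not the zero element of $L^\infty$. Being nonnegative, it has positive integral. The rooted case is identical.
\end{proof}

\subsection{The Condition}

Let $p$ be a prime. A measurable colouring $\phi:\Omega\to\Z/p\Z$ gives each type $u$ a colour $\phi(u)$. We call $\phi$ \emph{balanced} for $F$ if $\sum_{i\in V(F)}\phi(u_i)$ takes the same value for all (unrooted) models of $F$.

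\begin{theorem}\label{thm:criterion}
Let $F$ be a linear $k$-graph on $f$ vertices, let $o\in V(F)$, and let $0<g<1$. Consider the following conditions:
\begin{enumerate}[(a)]
\item every $g$-limit has a model of $F$ rooted at $o$;
\item $F$ has a flag $Q_0,\ldots,Q_m$ with $|Q_0|+\cdots+|Q_{j-1}|\geq jgf$ for $1\leq j\leq m$; and
\item in every $g$-limit, and for every prime, each balanced colouring is constant.
\end{enumerate}
If (a) holds, then $\cov(F)\leq1-g$. If all three hold, then $\til(F)\leq1-g$.
\end{theorem}

The use of Farkas' lemma and of lattices in the proof follows Keevash and Mycroft \cite{KM}.

\begin{proof}
Let $0<\eps<g/2$ be arbitrary. In the claims below, $H$ is an $n$-vertex $k$-graph with $\delta_{k-1}(H)\geq(1-g+2\eps)n$, and $n$ is large in terms of $F$, $g$ and $\eps$.

\begin{claim}\label{cl:cover}
If (a) holds, then there is $\eta=\eta(F,g,\eps)>0$ such that, for every $x\in V(H)$, at least $\eta n^{f-1}$ homomorphisms $F\to H$ send $o$ to $x$.
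\end{claim}

\begin{claimproof}
Otherwise there is a marked sequence with $r=1$ and $\rho^o_n\to0$. Its limit has a rooted model, contradicting Lemma \ref{lem:embed}.
\end{claimproof}

Only $O(n^{f-2})$ of these homomorphisms fail to be injective. This proves that $\cov(F)\leq1-g$, and it gives property (i) of Lemma \ref{lem:lang}. From now on assume (a), (b) and (c). Note that (b) implies $mg\leq1$.

\begin{claim}\label{cl:space}
The vector $\mathbf 1$ is a nonnegative combination of vectors of homomorphisms $F\to H$.
\end{claim}

\begin{claimproof}
Suppose this fails for infinitely many $H_n$. By Farkas' lemma there are vertex weights $w$ on $H_n$ with negative sum, such that $\sum_{i\in V(F)}w(\psi(i))\geq0$ for every homomorphism $\psi$. Identify $V(H_n)$ with $[n]$ so that $w(1)\leq\cdots\leq w(n)$. Put
\[
\theta=\eps/2\qquad\text{and}\qquad\alpha_j=j(g-\eps)+\theta/f\quad(0\leq j\leq m).
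\]
Then $\alpha_j\leq jg-\theta\leq1-\theta$ for $j\geq1$.

Let $\sigma_n$ record the partition of $[n]$ into intervals cut at $\alpha_0n,\ldots,\alpha_mn$, choose any roots, and pass to a $g$-limit. The interval $[1,\alpha_jn]$ corresponds to a set $S_j\subseteq\Omega$ of measure $\alpha_j>j(g-\eps)$. By \eqref{eq:nbhd} we can choose types $u_j\in S_j\cap\bigcap_{i<j}A(u_i)$ one after another. They form a chain. So Lemma \ref{lem:embed} gives, for a large $n$, a homomorphism $\psi$ with $\psi(Q_j)\subseteq[1,\alpha_jn]$ for every $j$.

The subgraph induced on $[1,(1-\theta)n]$ has minimum codegree at least $(1-g+\eps)n$. Claim \ref{cl:cover}, with $\eps/2$ in place of $\eps$, gives a homomorphism $\psi'$ into this subgraph with $\psi'(o)=1$.

Choose $i\in V(F)$ uniformly at random. Let $Y=\psi'(i)$ with probability $\theta$, and $Y=\psi(i)$ otherwise. Then $\mathbb E\,w(Y)\geq0$. On the other hand, for $y\in[n]$,
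\[
\mathbb P(Y\leq y)\geq
\begin{cases}
\theta/f=\alpha_0&\text{if } y<\alpha_0n,\\
(1-\theta)jg\geq\alpha_j&\text{if } \alpha_{j-1}n\leq y<\alpha_jn,\ 1\leq j\leq m,\\
1-\theta&\text{if } \alpha_mn\leq y<(1-\theta)n,\\
1&\text{if } y\geq(1-\theta)n.
\end{cases}
\]
Thus $\mathbb P(Y\leq y)\geq y/n$ for all $y$. As $w$ is nondecreasing, $\mathbb E\,w(Y)\leq\frac1n\sum_yw(y)<0$, a contradiction.
\end{claimproof}

\begin{claim}\label{cl:div}
If $f$ divides $n$, then $\mathbf 1$ is an integer combination of vectors of homomorphisms $F\to H$.
\end{claim}

\begin{claimproof}
Suppose this fails for infinitely many $H_n$. For one of them, let $\Lambda$ be the group generated by the vectors of homomorphisms, and let $\Lambda_0$ be the group of all integer vectors with coordinate sum $0$. Since $\Lambda$ contains a vector with sum $n$ but does not contain $\mathbf 1$, the group $\Lambda_0/(\Lambda\cap\Lambda_0)$ is nontrivial. It is finitely generated, so it maps onto $\Z/p\Z$ for some prime $p$. Fix a vertex $y_0$, and colour each vertex $y$ with the image of $\mathbf e_y-\mathbf e_{y_0}$. This colouring is not constant, and all homomorphisms $F\to H_n$ have the same colour sum $s$.

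If a map on $V(F)\setminus\{o\}$ becomes a homomorphism both under $o\mapsto x$ and under $o\mapsto x'$, then $x$ and $x'$ have the same colour. By Claim \ref{cl:cover}, the number $r$ of colours used is therefore at most $1/\eta$. Let $\sigma_n:V(H_n)\to[r]$ index the colour classes, with class $1$ a largest one, and choose the root $x_n$ in class $2$.

Pass to a subsequence on which $r$ and the set $\{\sigma_n\circ\psi:\psi\text{ a homomorphism }F\to H_n\}$ do not depend on $n$. The prime $p$, the sum $s$ and the distinct colours $a_1,\ldots,a_r$ of one member of the subsequence then work for all members. Take a $g$-limit, and give $\sigma^{-1}(i)$ the colour $a_i$. By Lemma \ref{lem:embed}, every model has colour sum $s$ and every rooted model has colour sum $s-a_2$.

By (c) the colouring of $\Omega$ is constant, and its value is $a_1$ because $\mu(\sigma^{-1}(1))\geq1/r$. Since $mg\leq1$, there is a chain $(u_0,\ldots,u_m)$ and hence a model, so $fa_1=s$. By (a) there is a rooted model, so $(f-1)a_1=s-a_2$. Hence $a_1=a_2$, a contradiction.
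\end{claimproof}

Lemma \ref{lem:lang} now gives $\til(F)\leq1-g$.
\end{proof}

\section{The Thresholds of the Fano Plane}

We treat covering first, since the tiling result depends on it. Inside a neighbourhood, $u^j$ stands for $j$ repetitions of the type $u$.

\subsection{Covering}

\begin{lemma}\label{lem:plane}
Let $F$ be a projective plane of order $q\geq2$, let $o$ be a point of $F$, and let $g\leq\frac12$. Then every $g$-limit has a model of $F$ rooted at $o$.
\end{lemma}

\begin{proof}
Any two neighbourhoods have a type in common. So, starting from an arbitrary type $u$, we can choose in turn
\begin{align*}
v&\in N^\circ(u^{q-1}), & a&\in A(u)\cap A(v),\\
b&\in N(u^{q-1},v), & c&\in N(u^{q-1},v)\cap N^\circ(a,b^{q-2}).
\end{align*}
Let $\ell=\{o,z_1,\ldots,z_q\}$ be a line, and let the other lines through $z_1$ be $P_1\cup\{z_1\},\ldots,P_q\cup\{z_1\}$. Order the points other than $o$ as $P_1,\ldots,P_q,z_1,\ldots,z_q$. Give type $u$ to $P_1\cup\cdots\cup P_{q-1}$, type $v$ to $P_q$, type $a$ to $z_1$, type $c$ to $z_q$, and type $b$ to the remaining $q-2$ points $z_i$.

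The lines $P_i\cup\{z_1\}$ meet the requirement by the choice of $a$, and $\ell$ does so by the choice of $c$. Every other line has one point in each $P_i$ and one point in $\ell\setminus\{z_1\}$. If that last point is $o$, the requirement is $v\in N^\circ(u^{q-1})$. Otherwise it is that $b$ or $c$ lies in $N(u^{q-1},v)$. Both hold.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cover}]
The upper bound follows from Lemma \ref{lem:plane} and Theorem \ref{thm:criterion}. A prime power $q$ that is not a power of $4$ is odd or satisfies $q\equiv2\pmod3$. In these cases $\pico(PG_2(q))=\frac12$, by \cite{Mub,KZ} and \cite{ZG}, and this gives the lower bound.
\end{proof}

\subsection{Tiling}

It remains to verify condition (c) of Theorem \ref{thm:criterion}, which is the main step.

\begin{lemma}\label{lem:balanced}
In a $\frac37$-limit, every colouring that is balanced for the Fano plane is constant.
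\end{lemma}

\begin{proof}
In this proof we write $|X|=7\mu(X)$. Thus $|\Omega|=7$, every neighbourhood has size greater than $4$, and its complement has size less than $3$. Let $\phi:\Omega\to\Z/p\Z$ be a colouring for which every model has colour sum $s$.

\begin{claim}\label{cl:rules}
The following hold.
\begin{enumerate}[(i)]
\item If $a,b\in A(u)$, then all of $A(u)\cap N(a,b)$ has colour $s-4\phi(u)-\phi(a)-\phi(b)$.
\item If $(u,a,b)$ is a chain, then all of $N(u,a)\cap N(u,b)$ has colour $\phi(u)$.
\item If $\phi(u)\neq\phi(v)$, then $|A(u)\cap N(v,u)|<3$.
\end{enumerate}
\end{claim}

\begin{claimproof}
Take the lines of the Fano plane to be $125$, $345$, $136$, $246$, $147$, $237$ and $567$.

(i) For any $c\in A(u)\cap N(a,b)$, the points $1,\ldots,7$ with types $u,u,u,u,a,b,c$ form a model.

(ii) For any $z\in N(u,a)\cap N(u,b)$, the points $2,3,4,5,6,7,1$, in this order and with types $u,u,u,a,a,b,z$, form a model. So do $1,\ldots,7$ with types $u,u,u,u,a,a,b$. Comparing the sums gives $\phi(z)=\phi(u)$.

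(iii) Suppose that $X=A(u)\cap N(v,u)$ has size at least $3$. Choose $a\in X$ and then $b\in X\cap A(a)$. On the points $1,\ldots,7$, both $v,u,u,u,a,a,b$ and $u,u,u,u,a,a,b$ are models. Hence $\phi(u)=\phi(v)$.
\end{claimproof}

Call a type $u$ \emph{pure} if $A(u)$ has a single colour, and \emph{mixed} otherwise. By Claim \ref{cl:rules}(i), if $u$ is pure and $A(u)$ has colour $j$, then
\begin{equation}\label{eq:pure}
4\phi(u)+3j=s.
\end{equation}
Let $A_i(u)$ denote the part of $A(u)$ with colour $i$.

\begin{claim}\label{cl:mixed}
If $u$ is mixed, then $p\leq3$ and $|A_i(u)|>1$ for every $i\in\Z/p\Z$.
\end{claim}

\begin{claimproof}
Let $J=\{i:|A_i(u)|>0\}$ and $s'=s-4\phi(u)$. Given $i,j\in J$, choose $a\in A_i(u)$ and $b\in A_j(u)$, and put $l=s'-i-j$. By Claim \ref{cl:rules}(i), $N(a,b)$ misses $A(u)\setminus A_l(u)$. Therefore
\begin{equation}\label{eq:parts}
|A(u)\setminus A_l(u)|<3\qquad\text{and}\qquad|A_l(u)|>1.
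\end{equation}
In particular $l\in J$. So for each $i\in J$ the injection $j\mapsto s'-i-j$ permutes $J$, and \eqref{eq:parts} holds for all $l\in J$. Composing two of these permutations shows that $J$ is invariant under a nonzero translation. Hence $J=\Z/p\Z$. Finally, \eqref{eq:parts} gives $p-1<|A(u)\setminus A_0(u)|<3$.
\end{claimproof}

Adding a constant $t$ to $\phi$ adds $7t$ to $s$. When $p\leq3$ we may therefore assume that $s=0$.

\case{1}{$p\geq5$}
Every type is pure. Any two sets $A(u)$ intersect, so they all have the same colour $j$. By \eqref{eq:pure}, $\phi(u)$ does not depend on $u$.

\case{2}{$p=3$}
By \eqref{eq:pure}, every type of nonzero colour is mixed. Suppose that such a type $u$ exists. Replacing $\phi$ by $-\phi$ if necessary, assume that $\phi(u)=1$. Choose $v\in A_1(u)$ and $w\in A(u)\cap A(v)$. By Claim \ref{cl:rules}(i), the set $A(u)\cap A(v)$ has colour $0$. So $\phi(w)=0$, and the same claim shows that $A(u)\cap A(w)$ and $A(v)\cap A(w)$ both have colour $2$.

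It follows that $A_0(u)$, $A_1(u)$ and $A_1(v)$ are pairwise disjoint, and that $A(w)$ misses all three. Since $u$ and $v$ are mixed, each of these sets has size greater than $1$. This is impossible, so $\phi$ is identically $0$.

\case{3}{$p=2$}
Let $C=\phi^{-1}(0)$ and $D=\phi^{-1}(1)$, and suppose that $|D|>0$. By \eqref{eq:pure}, $A(u)\subseteq C$ for every pure type $u$. By Claim \ref{cl:rules}(i),
\begin{equation}\label{eq:sink}
A(u)\cap A(v)\subseteq C\qquad\text{whenever } v\in A(u).
\end{equation}

\begin{claim}\label{cl:chain}
We have $|D|<2$. Moreover, every chain $(x,a,b)$ with $x\in D$ contains a mixed type.
\end{claim}

\begin{claimproof}
Let $(a_0,\ldots,a_t)$ be a chain with $a_0\in D$ and $t\geq1$. By Claim \ref{cl:rules}(ii), each point of $C$ lies in at most one of the $t$ sets $N(a_0,a_i)$ with $i\geq1$. Adding the sizes of their complements gives
\begin{equation}\label{eq:C}
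(t-1)|C|<3t.
\end{equation}
By \eqref{eq:sink}, each point of $D$ lies in at most one of the $t+1$ sets $A(a_i)$, so $t|D|<3(t+1)$. The sum of these two inequalities is $7t-|C|<6t+3$. Hence $t<10$, and every such chain extends to a maximal one.

For a maximal chain $\bigcap_iA(a_i)$ is empty, so each point of $C$ is missed by some $A(a_i)$. This improves the second inequality to
\begin{equation}\label{eq:D}
|C|+t|D|<3(t+1).
\end{equation}
Adding \eqref{eq:C} and \eqref{eq:D} gives $7t<6t+3$, so $t\leq2$. Chains $(x,a,b)$ with $x\in D$ exist because any two neighbourhoods meet, and we have just shown that all of them are maximal. Taking $t=2$ in \eqref{eq:C} and \eqref{eq:D}, we find that $|C|<6$ and $|D|<2$.

If $x$, $a$ and $b$ were all pure, then $A(x)$, $A(a)$ and $A(b)$ would be subsets of $C$ of total size greater than $12>2|C|$. They would then have a type in common, contrary to maximality.
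\end{claimproof}

A mixed type $u$ has $|A(u)\cap D|>1>|D|/2$. Together with \eqref{eq:sink}, this shows that
\begin{equation}\label{eq:alternate}
\text{if $u$ is mixed, then every type in $A(u)$ is pure.}
\end{equation}

By Claim \ref{cl:chain} there is a mixed type $u$. Choose $x\in A(u)\cap D$ and $a\in A(u)\cap A(x)$. Both are pure by \eqref{eq:alternate}, and $a\in C$. Put
\[
Q=A(x)\cap A(a)\qquad\text{and}\qquad R=N(x,a)\cap C.
\]
As $A(x)$ and $A(a)$ are subsets of $C$, we have $Q\subseteq C$ and $|Q|>8-|C|$. Also $|R|>|C|-3$.

Every type in $Q$ is mixed by Claim \ref{cl:chain}, so $Q$ misses $A(u)$ by \eqref{eq:alternate}. The set $A(u)\cap N(x,a)$ has colour $1$ by Claim \ref{cl:rules}(i), so $R$ misses $A(u)$ too. Thus $|Q\cup R|<3$, and hence
\[
|Q\cap R|>(8-|C|)+(|C|-3)-3=2.
\]

Now take any $b\in Q$. It is mixed, so $A(b)$ misses $Q$ by \eqref{eq:alternate}. By Claim \ref{cl:rules}(ii) applied to the chain $(x,a,b)$, the set $N(x,b)$ misses $R$. Therefore $A(b)$ and $N(x,b)$ both lie in the complement of $Q\cap R$, which has size less than $5$. It follows that
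\[
|A(b)\cap N(x,b)|>4+4-5=3.
\]
Since $b\in C$ and $x\in D$, this contradicts Claim \ref{cl:rules}(iii). Hence $\phi$ is identically $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fano}]
Apply Theorem \ref{thm:criterion} with $g=\frac37$. Conditions (a) and (c) are Lemmas \ref{lem:plane} and \ref{lem:balanced}. The Fano plane has a flag with parts of sizes $4$, $2$ and $1$, and (b) holds because $4\geq3$ and $4+2\geq6$. Hence $\til(PG_2(2))\leq\frac47$.

The lower bound is a space barrier of the usual kind. Let $n=7t$, and take disjoint sets $X$, $Y$ and $Z$ of sizes $3t$, $3t+1$ and $t-1$. The edges are all triples contained in neither $X$ nor $Y$, so the minimum codegree is $4t-1$. Every $2$-colouring of the Fano plane has a monochromatic line, so every copy of it meets $Z$. There are therefore at most $t-1$ disjoint copies, and no factor.
\end{proof}

\section{The Tiling Threshold of \texorpdfstring{$PG_m(q)$}{Projective Geometries}}

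\begin{proof}[Proof of Theorem \ref{thm:flag} (upper bound)]
We apply Theorem \ref{thm:criterion} with $g=\frac1{m+1}$. Condition (b) holds because the sizes $|Q_j|$ are nonincreasing. List the parts in order, and let $o\in Q_0$ be the first vertex. Each edge through $o$ has $k-2$ further vertices in $Q_0$ and one vertex in a later part.

Let $u$ be any type and $M$ any neighbourhood. Since any $m+1$ neighbourhoods have a type in common, there is a chain $(u,u_1,\ldots,u_m)$ with $u_1,\ldots,u_m\in M$. Consider the model given by this chain.

If $M=N^\circ(u^{k-2})$, then removing the type of $o$ leaves a model rooted at $o$. This proves (a). If instead $M=N(v,u^{k-2})$ for an arbitrary type $v$, then changing the type of $o$ from $u$ to $v$ gives another model. Every balanced colouring therefore has $\phi(u)=\phi(v)$ for all $u$ and $v$, which proves (c).
\end{proof}

For the lower bounds we use a parity construction. Fang and Chen \cite{FC} used its four-part version to show that $\pico(PG_4(q))=\frac34$ for odd $q$, and the parity statement below for $m=3$ appears in their proof.

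\begin{proof}[Proof of Theorem \ref{thm:flag} (lower bounds)]
Let $q$ be odd and $m\in\{2,3\}$. Split $n$ vertices into parts $V_0,\ldots,V_m$ of size $\frac n{m+1}+O(1)$, with $|V_0|$ and $|V_1|$ of different parity. A $(q+1)$-set is an edge if it has odd intersection with exactly two parts.

A $q$-set has odd intersection with one part or with three. In the first case, a vertex of any other part completes it to an edge. In the second case, a new vertex of any of those three parts does. So the minimum codegree is at least $\frac{m}{m+1}n-O(1)$.

Suppose that a copy of $PG_m(q)$ has $c_i$ points in $V_i$, and that exactly $\omega$ of the numbers $c_i$ are odd. Then $\omega$ has the parity of the number of points. Each line contains an odd number of pairs of points from different parts, and each pair lies on exactly one line. So the number of lines is congruent to $\sum_{i<j}c_ic_j\equiv\binom\omega2\pmod 2$.

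If $m=2$, there are $q^2+q+1$ points and as many lines. This number is odd, so $\omega=3$. If $m=3$, there are $(q+1)(q^2+1)$ points and $(q^2+1)(q^2+q+1)$ lines. Both numbers are even, so $\omega\in\{0,4\}$. In either case $c_0\equiv c_1\pmod2$ for every copy. As $|V_0|\not\equiv|V_1|\pmod2$, there is no $PG_m(q)$-factor. Hence $\til(PG_m(q))\geq\frac m{m+1}$.
\end{proof}

\end{document}
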